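\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\Cau{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Blowup for the 3D compressible MHD equations]{On blowup of axisymmetric strong solutions to the three dimensional compressible MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
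We study the life span of strong solutions to the three dimensional viscous compressible MHD equations without resistivity. We prove that an axisymmetric solution with poloidal velocity and magnetic field breaks down in finite time as soon as one closed field line bounds a meridional disc of vacuum. This holds for data of any size, in every smooth bounded domain of revolution, and in $\R^3$ when the density or the magnetic field is nonzero at infinity. When both vanish at infinity, it holds for thin rings. The earlier results of this kind, due to Huang, Xin and Yan and to Gu and Huang, concern flows that depend on a single space variable. As a consequence, the small energy global existence theorem for the Cauchy problem with vacuum is false at zero resistivity. The main tool is a maximum principle for the flux function of a nearly force-free field, with a constant independent of the shape of the vacuum region.
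\end{abstract}

\maketitle

\section{Introduction}

A viscous, electrically conducting, isentropic gas in $\Omega\subseteq\R^3$ obeys the magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv S+\curl B\times B,\\
&B_t=\curl(u\times B)+\eta\Delta B,\qquad \dv B=0,
\end{aligned}\right.
\end{equation}
with initial data $(\rho_0,u_0,B_0)$. The unknowns are the density $\rho\ge0$, the velocity $u$ and the magnetic field $B$. The pressure and the viscous stress are
\[
P=A\rho^\gamma,\qquad S=S(u)=\mu(\nabla u+\nabla u^t)+\lambda(\dv u)I,
\]
where $A>0$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. For the Cauchy problem, $\Omega=\R^3$ and
\begin{equation}\label{far}
(\rho,u,B)\to(\tilde\rho,0,\tilde B)\quad\text{as }|x|\to\infty,
\end{equation}
with a constant $\tilde\rho\ge0$ and a constant vector $\tilde B$ parallel to the $x_3$-axis. Otherwise $\Omega$ is a smooth bounded domain of revolution about this axis, and
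\begin{equation}\label{bc}
u=0\quad\text{on }\p\Omega.
\end{equation}
In the bounded case we put $\tilde\rho=0$ and $\tilde B=0$ in all formulas. Unless stated otherwise, the resistivity is $\eta=0$.

For $\eta>0$, vacuum does not prevent global regularity. Extending the work of Huang, Li and Xin \cite{HLX} on the Navier--Stokes equations, Li, Xu and Zhang \cite{LXZ} constructed global classical solutions of the Cauchy problem for data of small energy whose density may vanish on open sets. Chen, Huang and Shi \cite{CHS} treated bounded domains with slip conditions.

For $\eta=0$, local solutions with vacuum were obtained by Fan and Yu \cite{FY} and by Zhu \cite{Zh}. Rozanova \cite{Ro} excluded global solutions under decay conditions for which local existence is not known. The implosions of \cite{MRRS,CGSS} are singular solutions of \eqref{mhd} with $B\equiv0$, but they need large, specially prepared data and restrictions on $\gamma$. A singularity caused by the magnetic field itself was found by Huang, Xin and Yan.

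\begin{theorem}[\cite{HXY}]\label{hxy}
Consider the two dimensional version of \eqref{mhd}, \eqref{bc} in a disc, with $\eta=0$ and radially symmetric data $\rho_0(r)$, $u_0(r)e_r$, $B_0(r)e_\theta$. If $\rho_0=0$ for $r<r_0$ and $\int_0^{r_0}B_0\,dr\ne0$, then the strong solution has a finite life span.
\end{theorem}

Gu and Huang \cite{GH} extended this theorem to transported entropy, to a radial free boundary problem, and to cylindrically symmetric flows in a periodic cylinder. In each case the unknowns depend only on $r$ and $t$. The vacuum region stays round, and the proof tests an ordinary differential equation in $r$ with an explicit multiplier.

These results leave three questions open. Does this breakdown occur for a finite energy flow in $\R^3$, or in a bounded three dimensional vessel such as a ball? There the vacuum region deforms, and the energy gives no control on the regularity of its boundary. Does the small energy theorem of \cite{LXZ} survive at $\eta=0$? Theorem \ref{hxy} does not decide this, since it uses a wall to confine the field. Finally, what remains of the phenomenon when $\eta$ is small but positive?

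We answer the first question affirmatively and the second negatively, for every $\gamma>1$ and all admissible viscosities. The singular solutions contain a ring of vacuum around whose core the magnetic lines close up, as in a field-reversed configuration. On the third question, we show that a resistive solution with such data must either break down or violate the conservation of magnetic flux by a fixed amount, within a time independent of $\eta$.

Section \ref{s2} contains the definitions, the statements and an outline of the method. The non-resistive results are proved in Section \ref{s3}, and the resistive one in Section \ref{s4}.

\section{Notations and main theorems}\label{s2}

Fix $q\in(3,6]$. We write $D^{k,p}$ for the functions whose derivatives of order $k$ lie in $L^p(\Omega)$, and $D^1_0=\{u\in L^6:\nabla u\in L^2,\ u|_{\p\Omega}=0\}$. The energy density and the initial energy are
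\[
e=\frac12\rho|u|^2+G(\rho)+\frac12|B-\tilde B|^2,\qquad E_0=\int_\Omega e(0,x)\,dx,
\]
where
\[
G(\rho)=\frac{P(\rho)-P(\tilde\rho)-P'(\tilde\rho)(\rho-\tilde\rho)}{\gamma-1}\ge0,\qquad G(0)=P(\tilde\rho).
\]

\begin{definition}[Strong solutions]\label{strong}
A solution of \eqref{mhd} on $[0,T)$ is \emph{strong} if $E_0<\infty$ and, for every $T'<T$,
\begin{gather*}
\rho-\tilde\rho,\ B-\tilde B\in C([0,T'];H^1\cap W^{1,q}),\\
u\in C([0,T'];D^1_0\cap D^{2,2})\cap L^2(0,T';D^{2,q}),\qquad u_t\in L^2(0,T';D^1_0).
\end{gather*}
If $\eta>0$, we also require $B-\tilde B\in L^2(0,T';H^2)$. The solution is \emph{poloidal} if, in cylindrical coordinates $(r,\theta,z)$,
\[
u=u^re_r+u^ze_z,\qquad B=B^re_r+B^ze_z,
\]
and $\rho,u^r,u^z,B^r,B^z$ do not depend on $\theta$.
\end{definition}

We recall the local theory \cite[Theorem 1.1]{Zh}. Let $\eta=0$ and $\tilde B=0$. Suppose that $\rho_0\ge0$, $\dv B_0=0$, and
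\begin{equation}\label{data}
\begin{gathered}
\rho_0-\tilde\rho,\ P(\rho_0)-P(\tilde\rho),\ B_0\in H^2\cap W^{2,q},\qquad u_0\in D^1_0\cap D^{2,2},\\
\dv S(u_0)-\nabla P(\rho_0)+\curl B_0\times B_0\in\sqrt{\rho_0}\,L^2 .
\end{gathered}
\end{equation}
Then there is a unique local classical solution, and it is strong if $E_0<\infty$. The system is invariant under rotations about the axis and reflections in planes containing it, with $B$ transformed like $u$. By uniqueness, poloidal data therefore give a poloidal solution.

Let $\Omega^+=\{(r,z):r>0,\ (r,0,z)\in\Omega\}$. On each simply connected open subset of $\Omega^+$, a poloidal field has a \emph{flux function} $\psi$, unique up to a constant, with
\[
B^r=-\psi_z/r,\qquad B^z=\psi_r/r .
\]
The magnetic flux between the circles generated by two points is $2\pi$ times the difference of the values of $\psi$.

\begin{definition}[Vacuum ring]\label{ring}
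A Jordan domain $D_0$ with $\overline{D_0}\subset\Omega^+$ is a \emph{vacuum ring} of the data if $\rho_0=0$ in $D_0$ and $\p D_0$ is a closed field line, that is, a $C^1$ curve along which $B_0$ is tangent and nonzero.
\end{definition}

Given a vacuum ring, let $\psi_0$ be the flux function of $B_0$ that vanishes on $\p D_0$. Let $V_0$ be the volume of the solid torus generated by $D_0$, and set
\begin{equation}\label{param}
h=\max_{\overline{D_0}}|\psi_0|>0,\qquad R_0=\max_{\overline{D_0}}r,\qquad \ell=\frac{h^2}{E_0}.
\end{equation}
The number $\ell$ has the dimension of length. We begin with the Cauchy problem with a nonzero state at infinity.

\begin{theorem}\label{main1}
Let $\Omega=\R^3$ and $(\tilde\rho,\tilde B)\ne(0,0)$. If the data of a poloidal strong solution on $[0,T)$ have a vacuum ring, then
\begin{equation}\label{life}
T\le T_*:=C\,\frac{R_0^2\,\ell}{E_0}.
\end{equation}
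Here $C$ depends only on $\mu$, $\lambda$ and $V_*/\ell^3$, where $V_*=E_0/\big(P(\tilde\rho)+\frac12|\tilde B|^2\big)$.
\end{theorem}

The same conclusion holds in a bounded vessel, whether or not it meets the axis.

\begin{theorem}\label{main2}
Let $\Omega$ be a smooth bounded domain of revolution. If the data of a poloidal strong solution on $[0,T)$ have a vacuum ring, then \eqref{life} holds with $V_*=|\Omega|$.
\end{theorem}

When nothing confines the ring, we assume that it is thin.

\begin{theorem}\label{main3}
Let $\Omega=\R^3$, $\tilde\rho=0$ and $\tilde B=0$. There is $C_0=C_0(\mu,\lambda)$ with the following property. If the data of a poloidal strong solution on $[0,T)$ have a vacuum ring with
\begin{equation}\label{thin}
V_0<\ell^3\exp(-C_0R_0/\ell),
\end{equation}
then \eqref{life} holds with $C=C(\mu,\lambda)$.
\end{theorem}

Each of these theorems applies to small smooth data.

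\begin{corollary}\label{cor}
Let $\Omega$ be a smooth bounded domain of revolution, or let $\Omega=\R^3$ with $\tilde\rho\ge0$ and $\tilde B=0$. For every $\eps>0$ and $k\in\mathbb N$ there are smooth data satisfying \eqref{data}, with $\rho_0\not\equiv0$ and
\[
0\le\rho_0\le\tilde\rho+\eps,\qquad E_0+\|\nabla u_0\|_{L^2}+\|B_0\|_{H^k}\le\eps,
\]
whose classical solution has a finite life span. If $\Omega$ is bounded or $\tilde\rho=0$, one can also require $\|\rho_0\|_{H^k}+\|\nabla u_0\|_{H^k}\le\eps$.
\end{corollary}

Our last theorem is uniform in the resistivity.

\begin{theorem}\label{main4}
Let $\Omega=\R^3$, $\tilde\rho>0$, $\tilde B=0$ and $\eta>0$. Suppose that the data of a poloidal strong solution on $[0,T)$ have a vacuum ring $D_0$, and that $T$ exceeds the time $T_*$ of Theorem \ref{main1}. Then there are two material circles, generated by points of $\overline{D_0}$, such that at some time $t<T$ the magnetic flux between them differs from its initial value by more than $h$.
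\end{theorem}

\begin{remark}
In a bounded domain and for data satisfying \eqref{data}, the continuation criterion of \cite{Zh} shows that $\int\|\nabla u+\nabla u^t\|_{L^\infty}dt$ diverges at the maximal time.
\end{remark}

\begin{remark}
Neither $T_*$ nor $h$ depends on $\eta$. Theorem \ref{main4} does not assert that the resistive solution exists beyond $T_*$.
\end{remark}

We now describe the proofs. As in \cite{HXY}, the aim is to deduce from a conserved flux a positive lower bound for the viscous dissipation, which the energy can sustain only for a finite time. In vacuum the viscous force balances the Lorentz force:
\[
\dv(r^{-1}\nabla\psi)\,\nabla\psi=\dv F+H,\qquad |F|\le r|S|,\quad |H|\le|S|.
\]
The difficulty is that this equation holds on a region of unknown shape and degenerates where $\nabla\psi=0$. It sees only $\nabla\psi\otimes\nabla\psi$, so $\nabla\psi$ can reverse across arbitrarily many thin current sheets while $S$ stays small in $L^2$.

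We therefore work with the weighted Hopf differential $r^{-1}\psi_w^2$, $w=r+iz$, which is insensitive to such reversals; see \cite{IKO} for its role in inner-variational equations. After a correction of the size of $S$ and a quasiconformal change of variable, it becomes a holomorphic quadratic differential. Such a differential has no closed trajectory in a simply connected domain \cite{St}, and Lemma \ref{max} is a quantitative form of this obstruction. Its proof uses the similarity principle of Bers and Vekua \cite{Ve}, and a subharmonic function of the kind used for Kolmogorov's weak type inequality (compare \cite{Da}).

The resulting bound deteriorates if the ring stretches toward the axis or drifts to infinity. The first possibility is excluded by the magnetic energy. For the second we follow a bounded material region and locate it by a centroid, a device used by Xin and Yan \cite{XY}. Here the centroid is not conserved, but the lower bound on the dissipation makes its logarithmic speed integrable in time.

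\section{Proof of Theorems \ref{main1}, \ref{main2}, \ref{main3} and Corollary \ref{cor}}\label{s3}

Let $(\rho,u,B)$ be a poloidal strong solution on $[0,T)$ with a vacuum ring $D_0$. Changing the signs of $B$ and $\tilde B$ if necessary, we may assume that $\psi_0(y_0)=h$ at some $y_0\in D_0$.

For $j=1,2$, take the component of $D_0\cap\{\psi_0>jh/3\}$ containing $y_0$, and add to it the bounded components of its complement. This gives simply connected domains $D_j$ with
\[
y_0\in D_2,\qquad \overline{D_2}\subset D_1,\qquad \overline{D_1}\subset D_0,\qquad \psi_0=jh/3\ \text{ on }\p D_j .
\]
Since $q>3$, the flow of $u$ consists of $C^1$ diffeomorphisms. It preserves the axis and the meridional half planes, so it induces diffeomorphisms $X(t,\cdot)$ of $\Omega^+$. Put $D_j(t)=X(t,D_j)$, let $U_j(t)\subset\Omega$ be the solid torus generated by $D_j(t)$, and set
\[
V(t)=|U_0(t)|,\qquad W(t)=|U_2(t)|,\qquad m(t)=\frac1{W(t)}\int_{U_2(t)}r\,dx .
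\]

The first lemma collects the facts that do not depend on the resistivity.

\begin{lemma}\label{basic}
Let $\eta=0$, or let $\eta>0$ and $\Omega=\R^3$. Then
\begin{equation}\label{energy}
\int_\Omega e(t,x)\,dx+\mu\int_0^t\|\nabla u\|_{L^2}^2\,ds\le E_0 .
\end{equation}
Moreover $\rho=0$ in $U_0(t)$. For almost every $t$, any flux function $\psi$ of $B(t)$ satisfies
\begin{equation}\label{balance}
\dv(r^{-1}\nabla\psi)\,\nabla\psi=\dv(rS')-(S^{\theta\theta},0)\quad\text{in }D_0(t).
\end{equation}
Here $\nabla$ and $\dv$ are the flat operators in $(r,z)$, and $S'$ is the $2\times2$ block of $S$ in the directions $e_r,e_z$.
\end{lemma}

\begin{proof}
With $b=B-\tilde B$, the equations give
\begin{gather*}
e_t+\dv(eu+Q)+S:\nabla u+\eta|\nabla b|^2=\tfrac\eta2\Delta|b|^2,\\
Q=\big(P-P(\tilde\rho)+B\cdot b-\tfrac12|b|^2\big)u-(u\cdot b)B-Su .
\end{gather*}
Also $S:\nabla u\ge0$, and its integral is $\mu\|\nabla u\|_{L^2}^2+(\mu+\lambda)\|\dv u\|_{L^2}^2$. In a bounded domain \eqref{energy} follows by integration.

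In $\R^3$, multiply by $\chi_R=\exp(-|x|/R)$. The term $eu$ contributes at most $R^{-1}\|u\|_{L^\infty}\int e\chi_R$, and the resistive flux contributes $O(R^{-1})$. The flux $Q$ is bounded by $|u|$ times a function in $L^2$. The norm $\||u||\nabla\chi_R|\|_{L^2}$ is bounded and tends to zero, because $u\in L^6$ while $\nabla\chi_R$ is bounded in $L^3$ and tends to zero uniformly. Gronwall's inequality and the limit $R\to\infty$ give \eqref{energy}.

The continuity equation gives $\rho=0$ in $U_0(t)$, so $\dv S+\curl B\times B=0$ there. We have $\curl B=-\dv(r^{-1}\nabla\psi)e_\theta$. Hence the $(r,z)$ components of $r\curl B\times B$ are $-\dv(r^{-1}\nabla\psi)\nabla\psi$. Those of $r\dv S$ form the right side of \eqref{balance}.
\end{proof}

Without resistivity the flux function is carried by the flow.

\begin{lemma}\label{frozen}
If $\eta=0$, then $\psi=\psi_0\circ X(t,\cdot)^{-1}$ is a flux function of $B(t)$, and
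\begin{equation}\label{vol}
\frac12\int_{U_0(t)}|B|^2dx+\Big(P(\tilde\rho)+\frac12|\tilde B|^2\Big)V(t)\le E_0 .
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian of the three dimensional flow is $(r\circ X)r^{-1}\det DX$. Cauchy's formula for the induction equation therefore reads
\[
(rB)\circ X=(\det DX)^{-1}DX\,(rB_0).
\]
The rotated gradient of $\psi_0\circ X^{-1}$ obeys the same formula, which proves the first claim. In particular $\psi=0$ on $\p D_0(t)$, so
\[
\int_{U_0(t)}B^z\,dx=2\pi\int_{D_0(t)}\psi_r\,dr\,dz=0 .
\]
Since also $G(0)=P(\tilde\rho)$, the left side of \eqref{vol} equals $\int_{U_0(t)}e\,dx$. Now use \eqref{energy}.
\end{proof}

We come to the main tool. It requires no regularity of the boundary.

\begin{lemma}[Maximum principle]\label{max}
Let $K\ge2$, and let $D\subset[1,K]\times[0,K]$ be a simply connected domain in the $(r,z)$-plane. Let $\psi\in W^{2,q}_{\rm loc}(D)\cap C(\overline D)$ be real valued with bounded gradient. Suppose that
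\[
\dv(r^{-1}\nabla\psi)\,\nabla\psi=\dv F+H\quad\text{in }\mathcal D'(D),
\]
with a matrix field $F$ and a vector field $H$ in $L^2(D)$. Then
\[
\Big(\max_{\overline D}\psi-\max_{\p D}\psi\Big)^2\le C(K)\,|D|^{1/2}\big(\|F\|_{L^2(D)}+\|H\|_{L^2(D)}\big).
\]
\end{lemma}

We shall use the following classical results. The unit disc is denoted by $\D$.
\begin{itemize}
\item[(a)] Let $\Cau k=(\pi w)^{-1}*k$ be the Cauchy transform of a compactly supported $k\in L^2(\C)$. Then $\Cau k\in W^{1,2}_{\rm loc}$ vanishes at infinity, $\p_{\bar w}\Cau k=k$, and $\|\p_w\Cau k\|_{L^2}=\|k\|_{L^2}$. If $k$ is bounded, then $\Cau k\in W^{1,p}_{\rm loc}$ for all $p<\infty$ \cite[Chapter 4]{AIM}.
\item[(b)] If $|\nu|\le(K-1)/(K+1)$, the equation $\chi_{\bar w}=\nu\chi_w$ has a $K$-quasiconformal solution $\chi:\C\to\C$. On open sets where $\nu$ is locally H\"older continuous, $\chi$ has locally H\"older continuous derivatives and positive Jacobian \cite[Chapters 5 and 15]{AIM}.
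\item[(c)] The critical values of a function of two variables in $W^{2,q}_{\rm loc}$, $q>2$, form a null set \cite{DP}.
\item[(d)] A conformal map from $\D$ onto the interior of a $C^{1,\alpha}$ Jordan curve extends to a $C^1$ diffeomorphism of the closures \cite[Chapter 3]{Po}.
\item[(e)] If $g$ is holomorphic in $\D$ and continuous on $\overline\D$, and $g^*(\vartheta)=\sup_{\varrho<1}|g(\varrho e^{i\vartheta})|$, then $\int(g^*)^p\,d\vartheta\le C_p\int|g(e^{i\vartheta})|^p\,d\vartheta$ for every $p>0$ \cite[Theorem 1.9]{Du}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{max}]
We may assume that $\max_{\p D}\psi=0$ and that $M=\max_{\overline D}\psi>0$ is attained at $w_0\in D$. Constants depend only on $K$. Functions on $D$ are extended by zero before $\Cau$ is applied.

\smallskip
\emph{Step 1. Removal of the right side.}
Put $w=r+iz$, $a=1/r\in[1/K,1]$ and $\Phi=a\psi_w^2$. Since $a_w=a_{\bar w}=-a^2/2$,
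\[
\tfrac12\dv(a\nabla\psi)\,\psi_w=2a\psi_w\psi_{w\bar w}+a_{\bar w}\psi_w^2+a_w|\psi_w|^2=\Phi_{\bar w}-\tfrac a2|\Phi| .
\]
The equation thus takes the form
\[
\Phi_{\bar w}-\tfrac a2|\Phi|=\p_wF_1+\p_{\bar w}F_2+F_0,\qquad |F_0|+|F_1|+|F_2|\le C(|F|+|H|).
\]
By (a), the right side is $\p_{\bar w}Y_0$, where $Y_0=\p_w\Cau F_1+F_2+\Cau F_0$ and $\|Y_0\|_{L^2(D)}\le C(\|F\|_{L^2}+\|H\|_{L^2})$.

We seek a fixed point of
\[
\mathcal T(Y_1)=\Cau\Big(\tfrac a2\big(|\Phi|-|\Phi-Y_0-Y_1|\big)\Big),
\]
which is a continuous compact map of $L^2(D)$ into itself. Suppose that $Y_1=\tau\mathcal T(Y_1)$ with $0\le\tau\le1$. Then $Y_1=\Cau k$, where $k$ vanishes outside $D$ and $|k|\le|Y_0|+|Y_1|$. Split $k=\alpha Y_1+k_0$ with $|\alpha|\le\mathbf 1_D$ and $|k_0|\le|Y_0|\mathbf 1_D$. The function $\sigma=\Cau\alpha$ satisfies $|\sigma|\le C$. The function
\[
e^{-\sigma}\Cau k-\Cau(e^{-\sigma}k_0)
\]
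is entire and vanishes at infinity, so it is zero. Hence $\|Y_1\|_{L^2(D)}\le C\|Y_0\|_{L^2(D)}$, uniformly in $\tau$. Schaefer's theorem gives a fixed point $Y_1$ obeying this bound.

Set $Y=Y_0+Y_1$, $\varphi=\Phi-Y$ and $\eps=|D|^{1/2}\|Y\|_{L^2(D)}$. Then
\begin{equation}\label{phi}
\varphi_{\bar w}=\tfrac a2|\varphi|\quad\text{in }D,\qquad \|Y\|_{L^1(D)}\le\eps,
\end{equation}
and it suffices to prove $M^2\le C\eps$.

\smallskip
\emph{Step 2. A closed form.}
By \eqref{phi}, $\varphi_{\bar w}=\beta\varphi$ with $|\beta|\le1$, so $e^{-\Cau\beta}\varphi$ is holomorphic. Assume for now that $\varphi\not\equiv0$. Then $\varphi\in W^{1,p}_{\rm loc}(D)$ for all $p<\infty$, its zero set $Z$ is discrete in $D$, and $\varphi$ has positive winding number around each zero.

Locally on $D\setminus Z$, let $f$ be a square root of $\varphi/a$. Nothing below depends on its sign. Inserting $\varphi=af^2$ in \eqref{phi}, we find
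\[
f_{\bar w}=\tfrac a2\re f,\qquad (af)_{\bar w}=-\tfrac{ia^2}2\im f .
\]
The first expression is real and the second is purely imaginary. This means that $\re(f\,dw)$ and $\im(af\,dw)$ are closed. Hence so is
\begin{equation}\label{omega}
\omega=\re(f\,dw)+ia\im(f\,dw)=\frac{1+a}2f\,(dw+\nu\,d\bar w),\qquad
\nu=\frac{1-a}{1+a}\,\frac{|\varphi|}{\varphi}.
\end{equation}
The coefficient $\nu$ is single valued, locally H\"older continuous on $D\setminus Z$, and bounded by $(K-1)/(K+1)$. Extend it by zero, and let $\chi$ be given by (b).

If $\varphi\equiv0$, we take $Z=\emptyset$ and $f=\nu=0$. The function $g$ below is then zero, and the rest of the proof applies unchanged.

\smallskip
\emph{Step 3. Choice of a field line.}
Let $d=\min(|\psi_w-f|,|\psi_w+f|)$. The product of these two numbers is $|Y|/a$, and the larger is at least $|\psi_w|$. Therefore
\begin{equation}\label{d}
d^2\le K|Y|,\qquad d\,|\nabla\psi|\le2K|Y| .
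\end{equation}
The coarea formula gives
\[
\int_0^{M/2}\int_{\{\psi=s\}}d\;|dw|\,ds\le2K\eps .
\]
By (c), there is a regular value $s\in(0,M/2)\setminus\psi(Z)$ for which the inner integral is at most
\begin{equation}\label{delta}
\delta:=4K\eps/M .
\end{equation}

The set $\{\psi=s\}$ is a finite union of disjoint $C^{1,\alpha}$ Jordan curves, and it separates $w_0$ from $\p D$. One of these curves, $\Gamma$, thus has $w_0$ in its interior $D'$. As $D$ is simply connected, $\overline{D'}\subset D$. Along $\Gamma$ we have $\re(\psi_w\,dw)=0$, whence
\begin{equation}\label{small}
\int_\Gamma|\re\omega|=\int_\Gamma|\re(f\,dw)|\le\delta .
\end{equation}

\smallskip
\emph{Step 4. A holomorphic differential.}
Compose $\chi$ with a conformal map to obtain $\Theta:D'\to\D$ with $\Theta(w_0)=0$ and $\Theta_{\bar w}=\nu\Theta_w$. The set $Z'=Z\cap\overline{D'}$ is finite and misses $\Gamma$. By (b) and (d), $\Theta$ is a homeomorphism of the closures and a $C^1$ diffeomorphism off $Z'$. Define $g$ on $\overline\D\setminus\Theta(Z')$ by
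\begin{equation}\label{g}
(g\circ\Theta)\,\Theta_w^2=\frac{(1+a)^2}{4a}\,\varphi .
\end{equation}
By \eqref{omega}, $\omega=\pm\sqrt g\,d\zeta$ in the variable $\zeta=\Theta(w)$. A local primitive of $\omega$ is therefore holomorphic in $\zeta$, and so is $g$.

We claim that the singularities of $g$ are removable. The Jacobian of $\Theta$ is at most $|\Theta_w|^2$, so \eqref{g} gives $g\in L^1(\D)$. Thus $g$ has at worst simple poles. Take a small circle $w_1+\varrho e^{i\vartheta}$ around $w_1\in Z'$. Its image under $\Theta$ is a positively oriented regular Jordan curve, with tangent
\[
i\varrho e^{i\vartheta}\,\Theta_w\,(1-\nu e^{-2i\vartheta}).
\]
This tangent has winding number one, by the theorem of turning tangents. The last factor has positive real part, so $\Theta_w$ has winding number zero. By \eqref{g}, the order of $g$ at $\Theta(w_1)$ equals the winding number of $\varphi$, which is positive. Hence $g$ is holomorphic in $\D$ and continuous on $\overline\D$.

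\smallskip
\emph{Step 5. A weak type estimate.}
For $\xi\in\C$ let $y(\xi)=|\im\sqrt\xi|$, so that $y(\xi)^2=(|\xi|-\re\xi)/2$. This function is subharmonic: it is locally the modulus of a harmonic function away from $0$, and it attains its minimum at $0$. With $g_1(\zeta)=\zeta^2g(\zeta)$, inequality \eqref{small} becomes
\[
\int_0^{2\pi}y\big(g_1(e^{i\vartheta})\big)\,d\vartheta\le\delta .
\]
For $\kappa>0$ we have
\begin{gather*}
y(\xi-\kappa^2)^2=y(\xi)^2+\tfrac12\big(|\xi-\kappa^2|-|\xi|+\kappa^2\big),\\
|\xi-\kappa^2|^2=(|\xi|-\kappa^2)^2+4\kappa^2y(\xi)^2 .
\end{gather*}
The last term of the first identity is always at most $\kappa^2$. By the second identity, it is at most $y(\xi)^2$ when $|\xi|\ge2\kappa^2$. Thus
\[
y(\xi-\kappa^2)\le\sqrt2\,y(\xi)+\kappa\,\mathbf 1_{\{|\xi|<2\kappa^2\}} .
\]
The function $y(g_1-\kappa^2)$ is subharmonic in $\D$ and equals $\kappa$ at the origin. The mean value inequality gives
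\[
2\pi\kappa\le\sqrt2\,\delta+\kappa\,\big|\{\vartheta:|g(e^{i\vartheta})|<2\kappa^2\}\big| .
\]
In other words, $|\{\vartheta:|g(e^{i\vartheta})|^{1/2}\ge\tau\}|\le2\delta/\tau$ for all $\tau>0$. Integration in $\tau$ yields $\int|g(e^{i\vartheta})|^{1/4}d\vartheta\le C\delta^{1/2}$. By (e) with $p=1/4$, there is a set $I\subset[0,2\pi)$ with $|I|\ge\pi$ such that
\begin{equation}\label{ray}
|g(\varrho e^{i\vartheta})|^{1/2}\le C\delta\qquad(0\le\varrho\le1,\ \vartheta\in I).
\end{equation}

\smallskip
\emph{Step 6. Integration along a radius.}
Let $\Xi=\Theta^{-1}$, with Jacobian $J$, and let $v=\psi\circ\Xi$. We have $|\nabla\psi|\le2|f|+2d$ and $|f||dw|\le K|\omega|$. By \eqref{d} and $\|D\Xi\|^2\le KJ$, it follows that off $\Theta(Z')$,
\begin{equation}\label{gradv}
|\nabla v|\le2K|g|^{1/2}+2Kn,\qquad n=\big(|Y\circ\Xi|\,J\big)^{1/2}.
\end{equation}

Let $\mathcal A(\varrho)$ be the area of $\Xi(\{|\zeta|<\varrho\})$. The isoperimetric and Cauchy--Schwarz inequalities give $4\pi\mathcal A\le2\pi K\varrho\,\mathcal A'$ almost everywhere. This implies Morrey's bound $\mathcal A(\varrho)\le\varrho^{2/K}|D|$. Consequently
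\[
\int_{|\zeta|<\varrho}n^2\le\mathcal A(\varrho)^{1/2}\|Y\|_{L^2(D)}\le\varrho^{1/K}\eps .
\]
Summing over dyadic annuli, we obtain
\[
\int_0^{2\pi}\!\!\int_0^1n(\varrho e^{i\vartheta})\,d\varrho\,d\vartheta=\int_\D\frac n{|\zeta|}\le C\sum_{j\ge0}\big(2^{-j/K}\eps\big)^{1/2}\le C\eps^{1/2}.
\]
Choose $\vartheta\in I$ such that the open radius in this direction misses $\Theta(Z')$ and $\int_0^1n\,d\varrho\le C\eps^{1/2}$ on it. Then \eqref{delta}, \eqref{ray} and \eqref{gradv} give
\[
\frac M2\le M-s=v(0)-v(e^{i\vartheta})\le C\frac\eps M+C\eps^{1/2}.
\]
Hence $M^2\le C\eps$.
\end{proof}

To apply Lemma \ref{max}, we must fit a rescaled copy of $D_2(t)$ into a fixed rectangle. We allow an error in the flux, which will be needed in Section \ref{s4}. Given $N>0$, consider the following conditions at a time $t$:
\begin{equation}\label{hyp}
\left\{\begin{aligned}
&V(t)\le N\ell^3,\qquad \int_{U_0(t)}|B|^2\,dx\le2E_0,\\
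&|\psi(X(t,\cdot))-\psi_0|\le h/12\ \text{ on }\overline{D_0},\ \text{ for some flux function $\psi$ of $B(t)$}.
\end{aligned}\right.
\end{equation}
In the next two lemmas, $C$ depends only on $\mu$, $\lambda$ and $N$.

\begin{lemma}[Key estimate]\label{key}
If \eqref{balance} and \eqref{hyp} hold at time $t$, then
\begin{equation}\label{keyest}
\diam D_1(t)\le6\sqrt N\,\ell,\qquad h^2\le C\,m(t)\,W(t)^{1/2}\,\|\nabla u(t)\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp}, the values of $\psi$ on $\p D_{j+1}(t)$ exceed those on $\p D_j(t)$ by at least $h/6$, for $j=0,1$. Likewise $\psi(X(t,y_0))$ exceeds the values on $\p D_2(t)$ by at least $h/6$. Furthermore,
\begin{equation}\label{two}
\int_{D_0(t)}\frac{|\nabla\psi|^2}r\,dr\,dz\le E_0,\qquad \int_{D_0(t)}r\,dr\,dz\le N\ell^3 .
\end{equation}

Every line meeting $D_1(t)$ contains a segment of $\overline{D_0(t)}$ that joins $\p D_1(t)$ to $\p D_0(t)$. Integrating over parallel lines, we see that the width of $D_1(t)$ in any direction is at most
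\[
\frac6h\int_{D_0(t)}|\nabla\psi|\,dr\,dz\le\frac6h\,(E_0N\ell^3)^{1/2}=6\sqrt N\,\ell=:L .
\]
This is the first assertion.

Let $(r_1,r_2)$ and $(z_1,z_2)$ be the projections of $D_2(t)$ on the two axes. For each $r\in(r_1,r_2)$, a vertical segment of $\overline{D_1(t)}$ joins $\p D_2(t)$ to $\p D_1(t)$. On it, $(h/6)^2\le L\int\psi_z^2\,dz$. Divide by $r$, integrate, and use \eqref{two} to get
\[
\log(r_2/r_1)\le36L/\ell .
\]
For each $z\in(z_1,z_2)$ there is a similar horizontal segment, directed toward the axis and so contained in $\{r\le r_2\}$. On it, $(h/6)^2\le\frac12r_2^2\int r^{-1}\psi_r^2\,dr$. Thus $z_2-z_1\le18r_2^2/\ell$. Since also $z_2-z_1\le L$,
\[
z_2-z_1\le r_2\,(18L/\ell)^{1/2}.
\]
It follows that $D=r_1^{-1}(D_2(t)-iz_1)$ lies in $[1,K]\times[0,K]$ for some $K=K(N)$.

By \eqref{balance}, the function $\psi(r_1w+iz_1)$ satisfies the hypotheses of Lemma \ref{max} in $D$, with
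\[
F=r_1^4\,(\re w)\,S'(r_1w+iz_1),\qquad H=-r_1^4\,\big(S^{\theta\theta}(r_1w+iz_1),0\big).
\]
Returning to the original variables, and using $dx=r\,dr\,d\theta\,dz$ with $r\ge r_1$, we obtain
\[
h^2\le Cr_1^2\,|D_2(t)|^{1/2}\Big(\int_{D_2(t)}|S|^2\,dr\,dz\Big)^{1/2}\le Cr_1W(t)^{1/2}\|S\|_{L^2(\Omega)} .
\]
As $r_1\le m(t)$, this is the second assertion.
\end{proof}

The same estimate keeps the ring from escaping to infinity.

\begin{lemma}\label{stay}
If \eqref{hyp} holds for all $t\in[0,T_1)$, where $T_1\le T$, then
\[
m(t)\le CR_0\quad\text{on }[0,T_1),\qquad T_1\le C\,R_0^2\,\ell/E_0 .
\]
\end{lemma}

\begin{proof}
By Reynolds' transport theorem,
\[
m'=\frac1W\int_{U_2(t)}\big(u^r+(r-m)\dv u\big)\,dx .
\]
For almost every $t$, Lemma \ref{key} gives $|r-m|\le C\ell$ in $U_2(t)$. Also $W^{1/3}\le C\ell$. By the H\"older and Sobolev inequalities, and then \eqref{keyest},
\[
|m'|\le W^{-1/6}\|u\|_{L^6}+C\ell\,W^{-1/2}\|\nabla u\|_{L^2}\le C\ell\,W^{-1/2}\|\nabla u\|_{L^2}\le\frac{C\ell}{h^2}\,m\,\|\nabla u\|_{L^2}^2 .
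\]
Since $\ell/h^2=1/E_0$, the energy inequality \eqref{energy} yields $m(t)\le Cm(0)\le CR_0$.

Now \eqref{keyest} gives $h^4\le CR_0^2\ell^3\|\nabla u\|_{L^2}^2$ for almost every $t<T_1$. Integrating and using \eqref{energy} again, we get $T_1h^4\le CR_0^2\ell^3E_0$. This is the claimed bound, because $h^4=\ell^2E_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{frozen}, \eqref{hyp} holds on $[0,T)$ with $N=V_*/\ell^3$. Apply Lemma \ref{stay} with $T_1=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $V(t)\le|\Omega|$, and Lemma \ref{frozen} supplies the other two conditions in \eqref{hyp}. Apply Lemma \ref{stay} with $N=|\Omega|/\ell^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $[0,T_1)$ be the largest initial subinterval of $[0,T)$ on which $V<\ell^3$. It is nonempty by \eqref{thin}. On it, \eqref{hyp} holds with $N=1$, by Lemma \ref{frozen}. Using $W\le V$ and Lemmas \ref{key} and \ref{stay}, we find
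\[
V'=\int_{U_0(t)}\dv u\,dx\le CV\,W^{-1/2}\|\nabla u\|_{L^2}\le\frac{CR_0}{h^2}\,V\,\|\nabla u\|_{L^2}^2 .
\]
By \eqref{energy}, $V(t)\le V_0\exp(C_0R_0/\ell)$ on $[0,T_1)$, with $C_0=C_0(\mu,\lambda)$. Under \eqref{thin} this bound is strictly less than $\ell^3$. Since $V$ is continuous, $T_1=T$, and Lemma \ref{stay} gives \eqref{life}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $w_*\in\Omega^+$, with $w_*=1$ if $\Omega=\R^3$. Let $\phi\in C^\infty(\C)$ be radial, vanish outside $\D$, equal $2$ at the origin, and have negative radial derivative in $\D\setminus\{0\}$. For small $\delta,h>0$, let $B_0$ be the poloidal field with flux function $h\phi((w-w_*)/\delta)$.

Take an axisymmetric density $\rho_0$ that vanishes for $|w-w_*|\le\delta$, with $\rho_0$ and $P(\rho_0)$ smooth. The disc on which $\phi((w-w_*)/\delta)>1$ is then a vacuum ring, and its flux parameter in \eqref{param} is $h$. The velocity will be obtained from the Lam\'e system
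\begin{equation}\label{lame}
\dv S(v)=\dv\Big(\big(P(\rho_0)-P(\tilde\rho)+\tfrac12|B_0|^2\big)I-B_0\otimes B_0\Big).
\end{equation}
Its solution in $D^1_0$, on $\R^3$ or on a smooth bounded domain of revolution, is smooth. It is poloidal by uniqueness.

If $\Omega$ is bounded, take $\rho_0=\sigma\rho_1$ with a fixed nonzero profile $\rho_1$, and let $u_0$ solve \eqref{lame} in $\Omega$. Then \eqref{data} holds. For fixed $\delta$, the data tend to zero in every $H^k$ as $\sigma,h\to0$. Theorem \ref{main2} applies.

If $\Omega=\R^3$ and $\tilde\rho=0$, make the same choices with $\rho_1$ compactly supported. The ratio $\|B_0\|_{L^2}^2/h^2$ is bounded above and below independently of $\delta$ and $h$. Also $E_0\to\frac12\|B_0\|_{L^2}^2$ as $\sigma\to0$. Hence $\ell$ lies between two fixed positive constants once $\sigma$ is small, while $R_0\le2$ and $V_0\le C\delta^2$. Choose $\delta$ so small that \eqref{thin} holds for all such $\ell$, then choose $h$ small, and then $\sigma$ small. Theorem \ref{main3} applies.

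If $\Omega=\R^3$ and $\tilde\rho>0$, take $0\le\rho_0\le\tilde\rho$ with $\rho_0=\tilde\rho$ for $|w-1|\ge2\delta$. Solve \eqref{lame} in the ball $|x|<4$. Let $u_0$ be the product of $v$ with a fixed radial cutoff that equals one for $|x|\le2$ and zero for $|x|\ge3$. The expression in the second line of \eqref{data} is smooth, with compact support in a set where $\rho_0=\tilde\rho$. So \eqref{data} holds. Moreover
\[
\|u_0\|_{H^1}\le C\big(\delta+\|B_0\|_{L^4}^2\big),\qquad \int G(\rho_0)\,dx\le C\delta^2 .
\]
Choose $\delta$ and then $h$ small, and apply Theorem \ref{main1}.
\end{proof}

\section{Proof of Theorem \ref{main4}}\label{s4}

Lemmas \ref{key} and \ref{stay} use the induction equation only through \eqref{energy} and \eqref{hyp}. They therefore hold for $\eta>0$, with the same constants.

\begin{proof}[Proof of Theorem \ref{main4}]
Since $\tilde B=0$ and $\rho=0$ in $U_0(t)$, inequality \eqref{energy} gives
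\[
P(\tilde\rho)V(t)\le E_0,\qquad \int_{U_0(t)}|B|^2\,dx\le2E_0 .
\]
Thus the first line of \eqref{hyp} holds with $N=V_*/\ell^3$.

Suppose that the conclusion is false. For $t<T$, let $\psi$ be a flux function of $B(t)$. Then the oscillation of $\psi(X(t,\cdot))-\psi_0$ on $\overline{D_0}$ is at most $h/(2\pi)<h/6$. After adding a constant to $\psi$, we obtain the second line of \eqref{hyp}. Lemma \ref{stay} now gives $T\le T_*$, contrary to the assumption.
\end{proof}

\begin{remark}
The proof needs the whole disc $D_0$ to be free of matter, since Lemma \ref{max} requires a simply connected domain. It also needs $B^\theta=0$ there, since a toroidal field adds a magnetic pressure to \eqref{balance}. We do not know whether the theorems persist for flows with swirl or without symmetry.
\end{remark}

\begin{remark}
When $\tilde\rho=0$ and $\tilde B=0$, a ring violating \eqref{thin} might expand so fast that the lower bound on the dissipation from \eqref{keyest} is integrable in time. Whether such a ring must also break down remains open.
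\end{remark}

\end{document}
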